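\documentclass[prd,nofootinbib,amsmath,amssymb,aps,11pt]{revtex4}
\allowdisplaybreaks[1]
\newcommand{\re}{\mathop{\rm Re}}
\newcommand{\im}{\mathop{\rm Im}}
\newcommand{\cA}{{\cal A}}

\begin{document}

\title{Non-axisymmetric modes and the onset of spin-induced scalarization of Kerr black holes with a massive scalar field}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The threshold for spin-induced scalarization of the Kerr black hole in scalar-Gauss-Bonnet gravity is usually read off from axisymmetric perturbations, which cannot be superradiant. We treat all azimuthal numbers $m$ analytically, for an arbitrary scalar field mass $\mu$. We prove that for $a/M\le 3/5$, and for any coupling $\lambda$ up to the axisymmetric threshold, every growing mode is a superradiant bound state with $|\omega|<\mu$. Its growth rate is exponentially small in each of $\lambda/M$, $\mu M$ and $|m|$. This makes $a/M=1/2$ a sharp critical spin for the full massive perturbation equation. At or below it the largest growth rate tends to zero exponentially as $\lambda\to\infty$, and above it the rate grows at least linearly in $\lambda$. For a massless field with $a/M\le3/5$, the axisymmetric threshold is the exact boundary of mode stability. The proof does not use separation of the angular variable.
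\end{abstract}

\maketitle

\section{Introduction}

In Einstein-scalar-Gauss-Bonnet (EsGB) gravity the curvature of a black hole acts as an effective squared mass for the scalar field. Where this term is negative enough, the general relativistic solution loses stability and hairy solutions branch off from it \cite{DY,Silva}. For one sign of the coupling this requires rapid rotation. Such {\it spin-induced scalarization} was discovered in time evolutions \cite{Dima,DCKY1}, which gave a critical spin $a/M\approx0.5$. Hod derived the value $1/2$ from the behavior of the $m=0$ modes at large coupling \cite{Hod1,Hod2}, and the hairy solutions were constructed in \cite{Herdeiro,Berti}. Doneva, Collodel, Kr\"uger and Yazadjiev \cite{DCKY2} added a scalar field mass and charted the $m=0$ instability region numerically. They found that the threshold coupling increases with the mass, while the critical spin stays the same.

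The restriction to $m=0$ is supported by simulations, which for a massless field show that these modes become unstable first \cite{Dima,DCKY1}. To our knowledge it has not been proved, and it does not follow from the sign of the effective mass. Modes with $m\ne0$ can extract rotational energy, and Moschidis showed that even a non-negative potential of compact support can make them grow on Kerr \cite{Moschidis}. Whiting's proof of mode stability \cite{Whiting} is not available, because the Gauss-Bonnet term destroys separability. Nor is this term a small perturbation, since the threshold coupling diverges as $a/M\to1/2$. For a massive field even the meaning of a critical spin needs care. Without any coupling, every rotating subextremal Kerr black hole already has growing superradiant modes for suitable masses \cite{ZE,Detweiler,SR}.

The purpose of this paper is to settle the role of the non-axisymmetric modes for $0\le a/M\le3/5$, a range that contains the critical spin in its interior. We show that up to the axisymmetric threshold only superradiant bound states can grow, and that the Gauss-Bonnet coupling suppresses their growth exponentially. For a massless field nothing grows at all. The precise statement opens Sec.~\ref{sec:results}.

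We split the exterior at one radius and construct a monotone current on each side. The two currents give opposite signs to the radial derivative of the amplitude at that radius. This strategy is due to Hintz \cite{Hintz}, who used it for the separated radial equation on Kerr-de Sitter at real frequencies. Our currents are also related to the red-shift and $r^p$ multipliers of Dafermos and Rodnianski \cite{DR1,DR2}. The new elements are the treatment of an unseparated, arbitrarily large potential that changes sign, a phase adapted to a massive field at complex frequency, and the bound on the growth rate.

\section{Scalar field perturbations within Gauss-Bonnet gravity}

We use the conventions of \cite{DCKY2}, with the action
\begin{equation}
S=\frac1{16\pi}\int d^4x\sqrt{-g}\left[R-2\nabla_\alpha\varphi\nabla^\alpha\varphi-V(\varphi)+\lambda^2f(\varphi){\cal R}^2_{GB}\right].
\end{equation}
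At $\varphi=0$ the functions $f$ and $V$ vanish together with their first derivatives, while $d^2f/d\varphi^2=-1$ and $d^2V/d\varphi^2=4\mu^2$. Kerr with $\varphi=0$ is then a solution. Its metric perturbations are those of general relativity, and the scalar perturbation obeys
\begin{equation}\label{KG}
\Box\,\delta\varphi=\left(\mu^2+\tfrac14\lambda^2{\cal R}^2_{GB}\right)\delta\varphi .
\end{equation}

We set $M=1$ unless $M$ is displayed, and take $0\le a<1$. In Boyer-Lindquist coordinates let $y=\cos\theta$, $s=1-y^2$ and
\begin{equation}
\Delta=r^2-2r+a^2,\qquad \Sigma=r^2+a^2y^2,\qquad \cA=(r^2+a^2)^2-\Delta a^2s .
\end{equation}
The horizon is at $r_+=1+\sqrt{1-a^2}$ and has angular velocity $\Omega_H=a/(r_+^2+a^2)$. For $\delta\varphi=e^{-i\omega t+im\phi}\psi(r,y)$, Eq.~\eqref{KG} becomes
\begin{equation}\label{mode}
(\Delta\psi')'=\left(L_\omega+U-\frac{K^2}{\Delta}\right)\psi ,
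\end{equation}
where a prime is $\partial_r$ and
\begin{gather}
L_\omega=-\partial_y\,s\,\partial_y+\frac{(m-a\omega s)^2}{s},\qquad K=(r^2+a^2)\omega-am,\qquad U=\mu^2\Sigma+W,\\
W=\frac{12\lambda^2}{r^4}\,\Phi(z),\qquad z=\frac{a^2y^2}{r^2},\qquad \Phi(z)=\frac{(1-z)(1-14z+z^2)}{(1+z)^5}.
\end{gather}

Write $\omega=\sigma+i\gamma$. A {\it growing mode} is a nonzero smooth solution with $\gamma>0$ and finite energy,
\begin{equation}\label{finite}
\iint\left(\Delta|\psi'|^2+s|\partial_y\psi|^2+\frac{m^2}{s}|\psi|^2+\frac{\cA}{\Delta}|\psi|^2\right)dr\,dy<\infty .
\end{equation}
This class contains every mode with $\gamma>0$ that is regular on the future horizon and decays exponentially at infinity. On functions satisfying \eqref{finite} with $m=0$ we define
\begin{equation}
H[\psi]=\iint\left(\Delta|\psi'|^2+s|\partial_y\psi|^2+U|\psi|^2\right)dr\,dy,\qquad
{\cal N}[\psi]=\iint\frac{\cA}{\Delta}|\psi|^2\,dr\,dy .
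\end{equation}
The form $H$ is affine in $\lambda^2$ and non-negative at $\lambda=0$. Hence there is a number $\lambda_c(a,\mu)\in[0,\infty]$ such that $H\ge0$ precisely when $\lambda\le\lambda_c$. We will see that $\lambda_c$ is the threshold computed in \cite{DCKY2}.

On $[0,1)$ the function $\Phi$ is negative exactly for $z>z_0=7-4\sqrt3$. Thus $W$ takes negative values outside the horizon exactly when $\lambda\ne0$ and $a>1/2$. For $a\le3/5$ we have $r_+\ge9/5$ and $z\le1/9$, and $W\ge0$ for $r\ge9/4$. Let $k(z)=-z\Phi_z$. Then
\begin{gather*}
\Phi_z=-\frac{20-90z+48z^2-2z^3}{(1+z)^6},\qquad \Phi_{zz}=\frac{210-546z+198z^2-6z^3}{(1+z)^7},\\
k_z=\frac{20-280z+504z^2-152z^3+4z^4}{(1+z)^7}.
\end{gather*}
On $[0,1/9]$, therefore, $\Phi$ is decreasing and convex, and $k$ first increases and then decreases. We have $\Phi(1/9)=-0.28512$, $\Phi_z(z_0)=-9.093\ldots$, $k(z_0)=0.652\ldots$ and $k(1/9)=0.6253\ldots$. Also
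\[
2(1+z)^6-3z(20-90z+48z^2)\ge2(1-12z)^2
\]
on this interval. It follows that
\begin{equation}\label{Phi}
\Phi\ge-\tfrac27,\quad \Phi\ge0.65-9.1z,\quad k\le\tfrac23\quad\text{on }[0,\tfrac19];\qquad k\ge\tfrac58\quad\text{on }[z_0,\tfrac19].
\end{equation}

\section{Analytical method}

We write $\langle\psi,\chi\rangle=\int_{-1}^1\bar\psi\chi\,dy$ at fixed $r$, with norm $\|\cdot\|$. Inequalities between angular operators are meant as inequalities between quadratic forms. Subscripts $R$ and $I$ denote real and imaginary parts. By complex conjugation we may assume $m\ge0$.

\subsection{Location of the frequencies}

Let $Y=\langle\psi,\Delta\psi'\rangle$ and $P=\re Y$. Equation \eqref{mode} gives
\begin{equation}\label{Y}
Y'=\Delta\|\psi'\|^2+\Big\langle\psi,\Big(L_0+U+\frac{4amr\omega-a^2m^2-\cA\omega^2}{\Delta}\Big)\psi\Big\rangle .
\end{equation}
By \eqref{finite}, $Y$ tends to zero along some sequence of radii at each end. Integrating and completing the square, we find
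\begin{equation}\label{virial}
H[\psi]+\iint\frac{m^2\Sigma^2}{\cA s}|\psi|^2=\iint\frac{\cA}{\Delta}(\omega-m\Omega)^2|\psi|^2,\qquad \Omega=\frac{2ar}{\cA}.
\end{equation}
Since $\cA\ge r(r^3+a^2r+2a^2)$, we have $0<\Omega<\Omega_H$ outside the horizon when $a>0$.

Let $[\,\cdot\,]$ be the average with weight $\cA|\psi|^2/\Delta$. The imaginary part of \eqref{virial} gives $\sigma=m[\Omega]$. If $H\ge0$, the real part gives
\begin{equation}
|\omega|^2\le m^2[\Omega^2]\le m\Omega_H\sigma ,
\end{equation}
as in Howard's semicircle theorem \cite{Howard}. So for $\lambda\le\lambda_c$ a growing mode has $m\ge1$, $a>0$ and $0<\sigma<m\Omega_H$. If moreover $a\le3/5$, then $\Omega_H\le1/6$. With $b=m-a\sigma$ we obtain
\begin{equation}\label{freq}
|\omega|\le\frac m6,\qquad \gamma\le\frac m{12},\qquad b\ge0.9\,m,\qquad \sigma\le\frac{ab}{r_+^2}\le\frac{ab}{3.24}.
\end{equation}
Note that $K_R=\sigma r^2-ab$ and $K_I=\gamma(r^2+a^2)$.

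We need two lower bounds on $L_\sigma$. Both follow from Barta's inequality \cite{Barta}, $-\partial_ys\partial_y\ge-\partial_y(s\partial_yF)/F$. It holds on functions that vanish at $y=\pm1$ whenever $F>0$ on $(-1,1)$ and $s\partial_yF/F$ is bounded. First use $(m-a\sigma s)^2\ge b^2$ and $F=s^{b/2}$. Then use $(m-a\sigma s)^2/s\ge m^2/s-m^2/5\ge1/s-1/5$ and $F=\sqrt s\,e^{\beta y^2/2}$, with $\beta$ any real number. The results are
\begin{align}
L_\sigma&\ge b(b+1),\label{L1}\\
L_\sigma&\ge\tfrac95+4\beta-(5\beta+\beta^2)s+\beta^2s^2 .\label{L2}
\end{align}

\subsection{The radial current}

Choose a complex function $q(r)$ and put $p=\Delta\psi'-iq\psi$. Equation \eqref{mode} is equivalent to
\begin{equation}
\psi'=\frac{p+iq\psi}{\Delta},\qquad p'=N\psi-\frac{iq}{\Delta}\,p,\qquad N=L_\omega+U+\frac{q^2-K^2}{\Delta}-iq' .
\end{equation}
Choose also a real function $g(r)$ and an operator $E$ equal to $L_\sigma$ plus a real function of $(r,y)$. Then $N-E$ is a multiplication operator. Define
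\begin{equation}
G=\|p\|^2-\Delta\langle\psi,E\psi\rangle,\qquad J=\frac{g}{\Delta}\,G+\re\langle\psi,p\rangle .
\end{equation}
Differentiation gives
\begin{align}
G'&=2\re\langle p,(N-E)\psi\rangle+\frac{2q_I}{\Delta}\left(\|p\|^2+\Delta\langle\psi,E\psi\rangle\right)-\langle\psi,(\Delta E)'\psi\rangle,\label{G}\\
\langle\psi,p\rangle'&=\frac{\|p\|^2}{\Delta}+\langle\psi,N\psi\rangle-\frac{2iq_R}{\Delta}\langle\psi,p\rangle .
\end{align}
Consequently
\begin{equation}\label{J}
J'=\frac{B}{\Delta^2}\|p\|^2+\langle\psi,C\psi\rangle+\frac2\Delta\re\langle p,X\psi\rangle+\frac{2gq_I}{\Delta^2}\left(\|p\|^2+\Delta\langle\psi,E\psi\rangle\right),
\end{equation}
where
\begin{equation}
B=\Delta(1+g')-g\Delta',\qquad C=\re N-(gE)',\qquad X=g(N-E)+iq_R .
\end{equation}
Suppose that $B>0$, $gq_I\ge0$, $C\ge C_*(r,y)\ge0$ and $E\ge E_*(r)\ge0$. By the Cauchy-Schwarz inequality, $J'\ge0$ as soon as we can write $X=X_0+X_1$ with
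\begin{equation}\label{crit}
|X_0|^2\le BC_*,\qquad |X_1|\le2gq_I\sqrt{E_*/\Delta}.
\end{equation}
We will use one current inside and another outside the radius $r_1=2.8$.

\section{Results}\label{sec:results}

\noindent{\bf Theorem.} {\it Let $0\le a<M$, $\mu\ge0$ and $\lambda\ge0$.

(i) Growing modes with $m=0$ exist if and only if $\lambda>\lambda_c(a,\mu)$, and $\lambda_c$ is finite if and only if $a>M/2$. In that case the largest axisymmetric growth rate $\Gamma_0$ satisfies $\Gamma_0/\lambda\to\gamma_*$ as $\lambda\to\infty$, with $\gamma_*>0$ independent of $\mu$.

(ii) Let $a\le3M/5$ and $\lambda\le\lambda_c(a,\mu)$. Then every growing mode has
\begin{equation}\label{main1}
m\ne0,\qquad 0<\frac{\re\omega}{m}<\Omega_H,\qquad |\omega|<\mu ,
\end{equation}
and
\begin{equation}\label{main2}
\im\omega\le C_0\,|\omega|\,\exp\left(-\max\left\{\frac{|m|}{3},\,2\mu M,\,\frac{\lambda}{4M}\right\}\right),
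\end{equation}
where $C_0$ is a universal constant.

(iii) For $\mu=0$ and $a\le3M/5$, a growing mode of some azimuthal number exists if and only if $\lambda>\lambda_c(a,0)$. In particular there is none for $a\le M/2$, whatever the coupling.}

\medskip

Part (i) is a rigorous form of the picture in \cite{Dima,Hod1,DCKY2}, and its proof is standard. The main content is part (ii). Part (iii) follows from (i) and (ii), since $|\omega|<0$ is impossible.

\subsection{Axisymmetric perturbations}

For $m=0$, Eq.~\eqref{virial} reads $H[\psi]=\omega^2{\cal N}[\psi]$. A growing mode therefore has $\sigma=0$ and requires $\lambda>\lambda_c$.

Conversely, consider the self-adjoint operator defined by $H$ in the Hilbert space with norm ${\cal N}^{1/2}$. It is non-negative for $\lambda=0$. The coupling adds the potential $\Delta W/\cA$, which is bounded and tends to zero at both ends. By Rellich's theorem this perturbation is relatively form compact, so the essential spectrum stays in $[0,\infty)$. For $\lambda>\lambda_c$ the negative number $-\Gamma_0^2=\inf H/{\cal N}$ is then an eigenvalue. Its eigenfunction is a growing mode with $\omega=i\Gamma_0$.

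For $a\le1/2$ we have $U\ge0$, so $\lambda_c=\infty$. For $a>1/2$ put
\begin{equation}
\gamma_*^2=\max_{r\ge r_+,\,|y|\le1}\left(-\frac{12\,\Delta\,\Phi}{r^4\cA}\right)>0 .
\end{equation}
Clearly $\Gamma_0\le\lambda\gamma_*$. A fixed trial function supported near the maximum gives $-\inf H/{\cal N}\ge\lambda^2(\gamma_*^2-\varepsilon)-c_\varepsilon$ for any $\varepsilon>0$, with $c_\varepsilon$ independent of $\lambda$. This proves (i).

Since $\Delta\Sigma\le\cA$, switching on the mass lowers $\Gamma_0^2$ by at most $\mu^2$. This accounts for the weak mass dependence of the growth time seen in \cite{DCKY2}.

\subsection{The effective mass near the horizon}

For the rest of this section we assume $a\le3/5$ and $H\ge0$, and $\psi$ is a growing mode. The following lemma turns axisymmetric stability into information about the sectors $m\ge1$. Let
\begin{equation}
\ell=\tfrac15\,r(r_1-r),\qquad \rho=\frac{r_+}{r}.
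\end{equation}

\noindent{\bf Lemma 1.} {\it There is a smooth function $Z(r,y)\ge0$ on $r_+\le r\le r_1$ such that}
\begin{gather}
L_\sigma+U+Z\ge0\quad\text{at }r=r_+,\label{Z1}\\
\frac{\ell}{r^4}\left(r^4(U+Z)\right)'\ge Z+\frac{\ell Z^2}{\Delta'} .\label{Z2}
\end{gather}

\noindent{\it Proof.} Put $\tau=a^2/r_+^2$, $h=\sqrt{12}\,\lambda/r_+^2$ and $n=\mu^2r_+^2$. Then $z=\tau\rho^2y^2$ and $W=h^2\rho^4\Phi(z)$. We have
\begin{equation}\label{mono}
r^{-3}(r^4U)'\ge r^{-3}(r^4W)'=2h^2\rho^4k(z)\ge0,
\end{equation}
so $Z=0$ always satisfies \eqref{Z2}. If $U\ge0$ on the horizon, $Z=0$ also satisfies \eqref{Z1}. This covers $a\le1/2$.

Otherwise $z_0<\tau\le1/9$ and $n<2h^2/7$. Let
\[
D=h^2|\Phi(\tau)|-n(1+\tau)\le\tfrac27h^2-n
\]
be the value of $-U$ at the poles of the horizon. Convexity of $\Phi$ and \eqref{Phi} give
\begin{equation}\label{Uplus}
U(r_+,y)\ge-D+\left(h^2k(\tau)-n\tau\right)s\ge-D+0.59\,h^2s .
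\end{equation}
If $h\le3$, take $\beta=h^2/12$ in \eqref{L2}. Then $5\beta+\beta^2\le0.59h^2$, and $L_\sigma+U\ge\frac95+\frac13h^2-\frac27h^2>0$ at $r_+$. So $Z=0$ works again.

Now let $h>3$. We claim that
\begin{equation}\label{depth}
D\le4h-9.2 .
\end{equation}
For $3\le h\le11$ this follows from $D\le2h^2/7$. Suppose it fails for some $h>11$. Then
\[
n<\tfrac27h^2-4h+9.2\le\tfrac27(h-3)(h-11).
\]
We test $H\ge0$ on
\[
u=\rho^{(j_1+1)/2}\,|y|^{(j_2-1)/2},\qquad j_1=\tfrac72h-4,\qquad j_2=\tfrac53h .
\]
This function does not vanish at $r_+$. It is admissible all the same, because cutting it off over a length $\Lambda$ in the tortoise coordinate changes $H$ by an amount that tends to zero as $\Lambda\to\infty$.

Under the normalized measure $u^2dr\,dy$, the variables $\rho$ and $|y|$ are independent, with densities $j_1\rho^{j_1-1}$ and $j_2|y|^{j_2-1}$ on $(0,1)$. We use $\Delta/r^2\le1-\rho$ and the bound
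\[
\Phi(z)\le\Phi(\tau)+\tfrac43\ln\frac1{\rho|y|},
\]
which follows from $k\le2/3$. The contributions to $H[u]/\iint u^2$ of the radial derivative, the angular derivative, $W$ and the mass are then at most
\begin{gather*}
\frac{j_1+1}{4},\qquad \frac{j_2}{2}+\frac1{2j_2-4},\\
-h^2|\Phi(\tau)|+h^2\left(\frac{8/7+4/3}{j_1+4}+\frac{4}{3j_2}\right),\qquad n(1+\tau)+\frac{2n}{j_1-2},
\end{gather*}
respectively. Their sum must be non-negative. Hence
\begin{align*}
D&\le\left(\frac78+\frac56+\frac{104}{147}+\frac45\right)h-\frac34+\frac1{32}+\frac{8}{49}(h-11)\\
&\le3.22h-0.7+\frac{h-11}{6}<4h-9.2 .
\end{align*}
This contradiction proves \eqref{depth}.

We now take
\begin{equation}
Z=\zeta\rho^6y^2\,\frac{r_1-r}{r_1-r_+},\qquad \zeta=h-3,
\end{equation}
so that $Z=\zeta(1-s)$ at $r_+$. Put $\beta=\frac34h-1$, for which $\beta^2+\beta\le0.59h^2-\zeta$. The right side of \eqref{L2} equals $4\beta-2.2+(\beta s-2)^2-(\beta^2+\beta)s$. With \eqref{Uplus} and \eqref{depth} we get, at $r_+$,
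\[
L_\sigma+U+Z\ge4\beta-2.2+\zeta-D=4h-9.2-D\ge0 .
\]

It remains to check \eqref{Z2}, which we multiply by $r/\ell$. Since $|\Phi_z|$ is decreasing, $k(z)\ge\rho^2y^2k(\tau)\ge\frac58\rho^2y^2$. So \eqref{mono} gives $r^{-3}(r^4U)'\ge\frac54h^2\rho^6y^2$. On the other hand, using $r_+<1.867$ and $r/\Delta'\le9/8$,
\[
\frac{rZ}{\ell}-\frac{(r^4Z)'}{r^3}=\zeta\rho^6y^2\,\frac{10.6-r}{2.8-r_+}\le9.4\,\zeta\rho^6y^2,\qquad
\frac{rZ^2}{\Delta'}\le\frac98\zeta^2\rho^6y^2 .
\]
Finally, $\frac54(\zeta+3)^2-9.4\zeta-\frac98\zeta^2=\frac18\zeta^2-1.9\zeta+11.25>0$. \hfill$\square$

\subsection{The inner region}

\noindent{\bf Lemma 2.} {\it With $p=\Delta\psi'+iK\psi$ and a universal constant $c_0>0$,}
\begin{equation}\label{inner}
P(r_1)\ge c_0\int_{2.5}^{r_1}\left(\|p\|^2+m^2\|\psi\|^2\right)dr>0 .
\end{equation}

\noindent{\it Proof.} On $(r_+,r_1]$ we choose
\[
q=-K,\qquad g=-\ell,\qquad E=L_\sigma+U+Z .
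\]
By \eqref{Z2} the function $r^4(U+Z)$ is non-decreasing in $r$. Together with \eqref{Z1} this gives $E\ge(1-\rho^4)L_\sigma$. For $r\ge9/4$ we even have $E\ge L_\sigma$. Since $N-E=L_\omega-L_\sigma+2i\omega r-Z$, the coefficients in \eqref{J} are
\begin{align*}
B&=\Delta(1-\ell')+\ell\Delta'=r(1.16r-2)+a^2(0.44+0.4r),\\
C&=\Big(1+\ell'-\frac{4\ell}{r}\Big)E+\frac{4\ell}{r}L_\sigma+\frac{\ell}{r^4}\left(r^4(U+Z)\right)'-Z-2\gamma r-a^2\gamma^2s,\\
X_0&=\ell Z-i\left(K_R+2\sigma r\ell\right),\qquad X_1=\ell\left(2\gamma r-L_\omega+L_\sigma\right).
\end{align*}

Consider first $X_1$. By \eqref{freq}, $|L_\omega-L_\sigma|\le2a\gamma(m+a|\omega|)\le0.8\,m\gamma r$, so $|X_1|\le2\ell\gamma r(1+0.4m)$. Moreover $gq_I\ge\ell\gamma r^2$. Since $\rho\ge9/14$, we have $1-\rho^4\ge2(1-\rho)\ge2\Delta/r^2$. The second condition in \eqref{crit} therefore follows from $2b(b+1)\ge(1+0.4m)^2$, which holds because $b\ge0.9m$.

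Next consider $C$. The coefficient $1+\ell'-4\ell/r=0.4r-0.68$ is positive. The first two terms of $C$ are thus at least $c(r)L_\sigma$, where
\[
c=\frac{4\ell}{r}=0.8(2.8-r)\quad(r<\tfrac94),\qquad c=1+\ell'=1.56-0.4r\quad(r\ge\tfrac94).
\]
By \eqref{freq}, $2\gamma r+a^2\gamma^2\le0.52\,b+0.004\,b^2$. Using \eqref{L1}, \eqref{Z2} and $b\ge0.9$, we obtain
\[
C\ge C_*=\tilde c\,b^2+\frac{\ell Z^2}{\Delta'},\qquad \tilde c=c-0.004-\frac{\max(0.52-c,0)}{0.9}.
\]
As $\ell'<0$, we have $B\ge\ell\Delta'$, which takes care of the term $\ell^2Z^2$ in $|X_0|^2$. The first condition in \eqref{crit} is then implied by
\begin{equation}\label{tab}
\frac{B}{a^2}\,\tilde c\ \ge\ T\equiv\left(\frac{\sigma}{ab}(r^2+2r\ell)-1\right)^2 .
\end{equation}
Here $0<\sigma/(ab)\le1/3.24$. The function $r^2+2r\ell=r^2(2.12-0.4r)$ is increasing, is below $6.48$ at $r=9/4$, and equals $7.84$ at $r_1$. Also $B/a^2\ge r(1.16r-2)/0.36+1.16$, and the right side is increasing. Evaluating these monotone bounds at the endpoints gives
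\begin{center}
\begin{tabular}{c|cccc}
range of $r$ & $\ [1.8,2]\ $ & $\ [2,2.25)\ $ & $\ [2.25,2.5]\ $ & $\ [2.5,2.8]\ $\\ \hline
$B/a^2\ge$ & 1.6 & 2.9 & 4.9 & 7.4\\
$c\ge$ & 0.64 & 0.44 & 0.56 & 0.44\\
$\tilde c\ge$ & 0.63 & 0.347 & 0.55 & 0.347\\
$T\le$ & 1 & 1 & 2.02 & 2.02
\end{tabular}
\end{center}
So \eqref{tab} holds, and $J'\ge0$.

On the last interval we have $T\le0.8\,B\tilde c/a^2$. We also have $\ell\Delta'\le0.61\le0.8B$ there, since $B\ge2.25$. Hence $|X_0|^2\le0.8\,BC_*$, and $J'\ge c_0(\|p\|^2+m^2\|\psi\|^2)$ on $[2.5,r_1]$.

We turn to the boundary term at the horizon. Near $r_+$, the function $q_I$ is negative and bounded away from zero, $E\ge0$, and $N-E$ and $E'$ are bounded. So \eqref{G} gives $G'\le{\rm const}\,\|\psi\|^2$. By \eqref{finite}, $G/\Delta$ and $\langle\psi,p\rangle/\Delta$ are integrable at $r_+$. Therefore $G$ and $\langle\psi,p\rangle$ each tend to zero along a sequence of radii. It follows that
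\[
G(r)\le{\rm const}\int_{r_+}^r\|\psi\|^2dr=o(\Delta),
\]
and hence $\limsup_{r\to r_+}J\ge0$.

At the other end $J(r_1)=P(r_1)-K_I\|\psi\|^2\le P(r_1)$. Integrating $J'$ gives the first inequality in \eqref{inner}. The second holds because $\psi$ solves an elliptic equation with analytic coefficients, and so cannot vanish on an open set. \hfill$\square$

\subsection{The outer region}

\noindent{\bf Lemma 3.} {\it If $|\omega|\ge\mu$, then $P(r_1)\le0$.}

\medskip

\noindent{\it Proof.} On $[r_1,\infty)$ we use a phase that includes the Newtonian attraction of the massive field:
\begin{equation}
q=r^{3/2}w,\qquad w^2=\omega^2r-\mu^2(r-2),\qquad w_R>0,\quad w_I>0 .
\end{equation}
Let $\eta=\mu^2/|w|^2$. The assumption $|\omega|\ge\mu$ gives $|w|^2\ge2\mu^2$, so $0\le\eta\le1/2$. From $rw'=w/2-\eta\bar w$ we find
\[
rq_R'=(2-\eta)q_R,\qquad rq_I'=(2+\eta)q_I,\qquad r\eta'=-\eta(1-2\eta\cos\vartheta),
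\]
where $\vartheta=\arg w^2$. Squaring $|w^2+\mu^2(r-2)|\ge\mu^2r$ shows that $2\eta(r-2)\cos\vartheta\ge-1$. Thus
\begin{equation}\label{eta}
0\le-r\eta'\le\eta\,\frac{r-1}{r-2}.
\end{equation}

With $\hat\eta=(r-2)\eta$, the definition of $w$ reads
\[
(1+\hat\eta)w_R^2-(1-\hat\eta)w_I^2=(\sigma^2-\gamma^2)r,\qquad w_Rw_I=\sigma\gamma r .
\]
If $(1+\hat\eta)w_R^2>\sigma^2r$, the second equation would give $(1-\hat\eta)w_I^2\le\gamma^2r$, contradicting the first. Hence
\begin{equation}\label{wR}
w_R^2\le\frac{\sigma^2r}{1+\hat\eta},\qquad q_I\ge\gamma r^2 .
\end{equation}

We now choose
\begin{gather*}
g=\kappa(r-r_1),\qquad \kappa=\frac1{2-\eta}\in\left[\tfrac12,\tfrac23\right],\\
E=L_\sigma+W+\mu^2a^2\Big(y^2+\frac{r^2}{\Delta}\Big)+\frac{2ab\sigma r^2-a^2b^2}{\Delta}.
\end{gather*}
Then $N-E={\cal E}-iq'$, where
\[
{\cal E}=\frac{4iam\gamma r}{\Delta}-a^2(\omega^2-\sigma^2)\left(\frac{2r^2+a^2}{\Delta}-s\right).
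\]
In particular $\re(N-E)\ge0$, and $X=X_0+X_1$ with
\[
X_0=i(q_R-gq_R')=\frac{ir_1q_R}{r},\qquad X_1=g\,(q_I'+{\cal E}).
\]

Consider first $X_1$. By \eqref{freq} and \eqref{wR}, $|{\cal E}|\le\frac54m\gamma r^2/\Delta\le\frac54mq_I/\Delta$. Put $v=\sqrt\Delta/r$, so that $v\ge1/2$ and $1/r\le1-v$. Then
\[
\frac{\sqrt\Delta\,|q_I'+{\cal E}|}{q_I}\le\frac52v+\frac{5m}{4rv}\le\frac52\big(v+m(1-v)\big)\le\frac54(m+1).
\]
Since $a^2/\Delta<0.14$, Eq.~\eqref{L1} gives $E\ge0.9m+0.69m^2\ge\frac{25}{64}(m+1)^2$. This verifies the second condition in \eqref{crit}.

To bound $B$, let
\[
\xi=\frac{(r-r_1)(r-1)}{r(r-2)}\in[0,1),\qquad \alpha=\frac{3+2\xi}{9-6\xi}<\frac53 .
\]
By \eqref{eta}, $\kappa-\frac23\kappa\eta\xi\le g'\le\kappa$. Hence $B\ge\kappa\,r(r-2)(3-2\xi)(1-\alpha\eta)>0$. We also have $\kappa(1-\kappa)\ge\frac14(1-\frac49\eta^2)$.

The function $(1-\frac49\eta^2)(1-\alpha\eta)(1+(r-2)\eta)$ is log-concave in $\eta$ on $[0,1/2]$ and equals $1$ at $\eta=0$. At $\eta=1/2$ it is at least $1$ precisely when $\xi(14r-27)\le15(r-2.7)$. This is true because $(r-1)(14r-27)\le15r(r-2)$. The function is therefore at least $1$ throughout, and
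\begin{equation}\label{Bout}
(1-\kappa)B\ge\frac{r(r-2)(3-2\xi)}{4(1+\hat\eta)}=\frac{r^2+1.6r-5.6}{4(1+\hat\eta)} .
\end{equation}

Next,
\[
C\ge(1-g')E-gE'\ge(1-\kappa)(E-\hat gE'),\qquad 0\le\hat g=\frac{g}{1-\kappa}\le2(r-r_1).
\]
We treat the terms of $E$ in turn. The terms proportional to $\mu^2$ and to $\sigma$ are non-negative and non-increasing. For $W$, put $\nu=1-r_1/r$. Then $z\le0.046(1-\nu)$, and \eqref{Phi} gives $\Phi\ge0.23+0.4\nu$. So
\[
\frac{r^4}{12}\left(W-2(r-r_1)W'\right)=\lambda^2\big((1+8\nu)\Phi-4\nu k\big)\ge\lambda^2\left(0.23-0.43\nu+3.2\nu^2\right)\ge0,
\]
and hence $W-\hat gW'\ge0$. The term $-a^2b^2/\Delta$ contributes at least $-(1+4\xi)a^2b^2/\Delta$, and $1+4\xi\le r$.

By \eqref{freq}, $b\ge5.4\sigma$ and $ab\ge3.24\sigma$. Using also $\Delta\le(r-1)^2$, we find
\begin{equation}\label{Cout}
\frac{C}{1-\kappa}\ge b^2\Big(1-\frac{a^2r}{\Delta}\Big)+\frac{2ab\sigma r^2}{\Delta}
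\ge\sigma^2\Big(29.16+\frac{6.48r^2-10.5r}{\Delta}\Big)\ge\sigma^2\Big(35.64+\frac{2.46}{r-1}\Big).
\end{equation}
By \eqref{wR}, $|X_0|^2\le r_1^2\sigma^2r^2/(1+\hat\eta)$. In view of \eqref{Bout} and \eqref{Cout}, the first condition in \eqref{crit} follows from
\[
\Big(1+\frac{1.6}{r}-\frac{5.6}{r^2}\Big)\Big(35.64+\frac{2.46}{r-1}\Big)\ge4r_1^2=31.36 .
\]
For $r\ge3.5$ the first factor is at least $1$. On $[2.8,3.5]$ the two factors are at least $6/7$ and $36.62$, with product above $31.38$. Thus $J'\ge0$.

By \eqref{finite}, $J/r$ is integrable at infinity, so $J$ tends to zero along a sequence of radii. Therefore $0\ge J(r_1)=P(r_1)+q_I\|\psi\|^2\ge P(r_1)$. \hfill$\square$

\medskip

Lemmas 2 and 3 are incompatible unless $|\omega|<\mu$. This completes the proof of \eqref{main1}.

\subsection{Growth rate of the bound states}

It remains to prove \eqref{main2}. Equation \eqref{Y} contains the energy balance $\im(\bar\omega Y')=-\gamma e$, where
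\[
e=\Delta\|\psi'\|^2+\Big\langle\psi,\Big(L_0+U+\frac{\cA|\omega|^2-a^2m^2}{\Delta}\Big)\psi\Big\rangle .
\]
For $r\ge9/4$ we have $e\ge m^2r(r-2)\|\psi\|^2/\Delta\ge0$. Hence, for every $r\in[2.5,r_1]$,
\[
\gamma\int_{r_1}^\infty e\,dr\le|\omega|\,|Y(r)|\le3|\omega|\left(\|p\|^2+m^2\|\psi\|^2\right).
\]
Here $p$ is as in Lemma 2, and we used $|K|\le2m$ on this interval. Averaging over $r$ and applying \eqref{inner}, we get
\begin{equation}\label{flux}
\gamma\int_{r_1}^\infty e\,dr\le\frac{10}{c_0}\,|\omega|\,P(r_1).
\end{equation}
For $r\ge r_1$ the bound $\cA\ge r^4$ gives
\begin{equation}\label{Pe}
P'-e=\Big\langle\psi,\frac{4amr\sigma-2\cA\sigma^2}{\Delta}\,\psi\Big\rangle\le\frac{2a^2m^2}{r^2\Delta}\|\psi\|^2\le e .
\end{equation}

We now show that $P$ grows exponentially across the potential barrier. The real part of \eqref{Y} gives
\[
P'\ge\Delta\|\psi'\|^2+{\cal V}\|\psi\|^2,\qquad {\cal V}=b^2+\mu^2r^2+\min_yW-\frac{K_R^2}{\Delta}.
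\]
Since $\mu>\sigma$, Eq.~\eqref{freq} yields
\[
\Delta\Big({\cal V}-\min_yW\Big)\ge b^2r(r-2)+2ab\sigma r^2-2\sigma^2r^3\ge\sigma^2r\left(-2r^2+35.64r-58.32\right).
\]
The last expression is positive on $[r_1,15]$. There ${\cal V}\ge\min_yW\ge0$, and so $P'\ge2\sqrt{{\cal V}/\Delta}\,|P|$. Therefore
\begin{equation}\label{barrier}
P(15)\ge e^{\cal S}P(r_1),\qquad {\cal S}=2\int_{r_1}^{15}\sqrt{{\cal V}/\Delta}\;dr .
\end{equation}

For $r\ge3$, Eq.~\eqref{Phi} gives $\Phi\ge0.28$. With $\sqrt\Delta\le r-1$ we obtain
\[
{\cal S}\ge2\sqrt{3.36}\,\lambda\int_3^{15}\frac{dr}{r^2(r-1)}=2\sqrt{3.36}\left(\ln\frac75-\frac4{15}\right)\lambda\ge\frac\lambda4 .
\]
On $[3,4]$ we have
\[
\frac{|K_R|}{b}\le0.6\left(\frac{r^2}{3.24}-1\right)\le\sqrt{\tfrac34r(r-2)} .
\]
The second inequality compares a convex function with a concave one, so it need only be checked at the endpoints. Thus ${\cal V}\ge b^2/4+\mu^2r^2$ on $[3,4]$. This gives ${\cal S}\ge b\ln\frac32\ge m/3$ and ${\cal S}\ge2\mu$.

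Finally, \eqref{Pe}, \eqref{barrier} and ${\cal S}\ge1/3$ imply
\[
\int_{r_1}^\infty e\,dr\ge\frac12\left(e^{\cal S}-1\right)P(r_1)\ge\frac18e^{\cal S}P(r_1).
\]
Inserting this in \eqref{flux} and dividing by $P(r_1)>0$ gives \eqref{main2} with $C_0=80/c_0$. The theorem is proved.

\section{Conclusions}

We have studied the onset of spin-induced scalarization without restricting the azimuthal number. Let $\Gamma$ be the supremum of the growth rates of all modes of Eq.~\eqref{KG}, with $\Gamma=0$ if no mode grows. For every scalar field mass the theorem gives
\begin{equation}
\Gamma\le C_0\,\mu\,e^{-\lambda/4M}\quad\text{for }a\le\frac M2,\qquad\qquad
\liminf_{\lambda\to\infty}\frac{\Gamma}{\lambda}>0\quad\text{for }\frac M2<a<M .
\end{equation}
In this sense the mass independence of the critical spin, found in \cite{DCKY2} for $m=0$, holds for the full perturbation equation. Increasing the coupling suppresses the instability at and below $a=M/2$, and drives it above that spin.

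For $M/2<a\le3M/5$ the same suppression holds all the way up to the axisymmetric threshold. For a massless field, no mode of any azimuthal number grows before that threshold is crossed. For a massive field the bound states cannot in general be excluded, since they exist already at $\lambda=0$ \cite{SR}.

The result has some limitations. It concerns exponentially growing modes, and says nothing about real frequencies or decay rates. The exponents in \eqref{main2} were not optimized. The restriction $a\le3M/5$ comes from our explicit choice of currents and trial function. The simulations of \cite{Dima} suggest that for a massless field the axisymmetric modes also become unstable first at higher spins, but a proof for $3M/5<a<M$ remains open.

\begin{thebibliography}{99}
\bibitem{DY} D.~D.~Doneva and S.~S.~Yazadjiev, Phys. Rev. Lett. {\bf 120}, 131103 (2018).
\bibitem{Silva} H.~O.~Silva, J.~Sakstein, L.~Gualtieri, T.~P.~Sotiriou and E.~Berti, Phys. Rev. Lett. {\bf 120}, 131104 (2018).
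\bibitem{Dima} A.~Dima, E.~Barausse, N.~Franchini and T.~P.~Sotiriou, Phys. Rev. Lett. {\bf 125}, 231101 (2020), arXiv:2006.03095.
\bibitem{DCKY1} D.~D.~Doneva, L.~G.~Collodel, C.~J.~Kr\"uger and S.~S.~Yazadjiev, Phys. Rev. D {\bf 102}, 104027 (2020), arXiv:2008.07391.
\bibitem{Hod1} S.~Hod, Phys. Rev. D {\bf 102}, 084060 (2020), arXiv:2006.09399.
\bibitem{Hod2} S.~Hod, Phys. Rev. D {\bf 105}, 024074 (2022).
\bibitem{Herdeiro} C.~A.~R.~Herdeiro, E.~Radu, H.~O.~Silva, T.~P.~Sotiriou and N.~Yunes, Phys. Rev. Lett. {\bf 126}, 011103 (2021), arXiv:2009.03904.
\bibitem{Berti} E.~Berti, L.~G.~Collodel, B.~Kleihaus and J.~Kunz, Phys. Rev. Lett. {\bf 126}, 011104 (2021), arXiv:2009.03905.
\bibitem{DCKY2} D.~D.~Doneva, L.~G.~Collodel, C.~J.~Kr\"uger and S.~S.~Yazadjiev, Eur. Phys. J. C {\bf 80}, 1205 (2020), arXiv:2009.03774.
\bibitem{Moschidis} G.~Moschidis, J. Funct. Anal. {\bf 273}, 2719 (2017), arXiv:1608.02041.
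\bibitem{Whiting} B.~F.~Whiting, J. Math. Phys. {\bf 30}, 1301 (1989).
\bibitem{ZE} T.~J.~M.~Zouros and D.~M.~Eardley, Ann. Phys. (N.Y.) {\bf 118}, 139 (1979).
\bibitem{Detweiler} S.~Detweiler, Phys. Rev. D {\bf 22}, 2323 (1980).
\bibitem{SR} Y.~Shlapentokh-Rothman, Commun. Math. Phys. {\bf 329}, 859 (2014), arXiv:1302.3448.
\bibitem{Hintz} P.~Hintz, ``Mode stability for the Klein-Gordon equation on subextremal Kerr-de Sitter spacetimes,'' arXiv:2608.25868.
\bibitem{DR1} M.~Dafermos and I.~Rodnianski, Commun. Pure Appl. Math. {\bf 62}, 859 (2009).
\bibitem{DR2} M.~Dafermos and I.~Rodnianski, arXiv:0910.4957.
\bibitem{Howard} L.~N.~Howard, J. Fluid Mech. {\bf 10}, 509 (1961).
\bibitem{Barta} J.~Barta, C. R. Acad. Sci. Paris {\bf 204}, 472 (1937).
\end{thebibliography}

\end{document}
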